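\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\topiso}{\cong_{\mathrm{top}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
In \cite{paolini} Paolini proved that topological isomorphism is smooth on the oligomorphic groups with weak elimination of imaginaries. We give a short proof of this theorem. By Neumann's separation lemma, such a group has only finitely many transitive actions of any given rank. The disjoint union of those of rank at most $r$ is thus an oligomorphic action which depends only on the topological group, and this reduces isomorphism to conjugacy.
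\end{abstract}

\title[A Short Proof of Smoothness under WEI]{A Short Proof of Smoothness for Oligomorphic Groups with Weak Elimination of Imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The subject of this paper is a classification problem which comes from model theory and whose difficulty is measured by descriptive set theory: to classify oligomorphic groups up to topological isomorphism. We recall the two sets of notions involved, and then turn to the theorem and to its proofs.

An equivalence relation $E$ on a standard Borel space is \emph{smooth} if there is a Borel map $f$ into a Polish space such that $x \mathrel{E} y$ holds exactly when $f(x) = f(y)$. Such relations form the lowest part of the hierarchy of Borel reducibility (see \cite{gao}). A closed subgroup of $\Sym(\omega)$ is \emph{oligomorphic} if it has finitely many orbits on each $\omega^n$. By the Ryll-Nardzewski Theorem these are the automorphism groups of $\omega$-categorical structures on $\omega$, and two of them are topologically isomorphic if and only if the structures are bi-interpretable \cite{biinte}.

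The Borel complexity of this relation was first studied in \cite{knt}. Nies, Schlicht and Tent \cite{coarse} reduced it to a Borel equivalence relation with countable classes and asked whether it is smooth. They also observed that the finer relation of \emph{conjugacy} is smooth. Paolini answered their question under a common model-theoretic assumption.

\begin{theorem}[{\cite[Theorem~1.1]{paolini}}]\label{main_theorem}
The groups $\Aut(M)$, for $M$ an $\omega$-categorical structure on $\omega$ with weak elimination of imaginaries, form a Borel class, and on this class topological isomorphism is smooth.
\end{theorem}

We know of two earlier proofs. The one in \cite{paolini} recognizes the pointwise stabilizers of algebraically closed sets among the open subgroups, forms structures out of the isomorphisms between closed sets of bounded height, and rebuilds the group from these structures by taking limits. Later, Nies and Paolini \cite[Theorem~4.7]{np} gave a general criterion for smoothness. It asks for a Borel invariant property that selects finitely many conjugacy classes of open subgroups generating the filter of all open subgroups. They applied it to groups with no algebraicity (see also \cite{fp}) and to groups with finitely many \emph{essential} subgroups up to conjugacy, and they showed that the second class contains the groups of Theorem~\ref{main_theorem}.

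Our proof does not try to recognize any special subgroups. We use \emph{all} the transitive actions of the group, sorted by their \emph{rank}, that is, by the number of orbits on pairs.

\begin{theorem}\label{finiteness}
Let $M$ be $\omega$-categorical with weak elimination of imaginaries, and let $r<\omega$. Up to isomorphism, $\Aut(M)$ has only finitely many transitive actions with open point stabilizers and of rank at most $r$.
\end{theorem}

The example to keep in mind is $\Sym(\omega)$ acting on $k$-element sets. The rank is at least $k+1$, because two such sets can meet in any number of points from $0$ to $k$. Neumann's separation lemma lets us repeat this count for any $M$. Now let the group act on the disjoint union of its transitive actions of rank at most $r$. This action is canonical, it is oligomorphic by Theorem~\ref{finiteness}, and for large $r$ it contains a copy of every orbit on $M$. So isomorphism is reduced to conjugacy.

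The strategy of isolating finitely many conjugacy classes of open subgroups in an invariant way comes from \cite{paolini, np}. The description of open subgroups under weak elimination of imaginaries is standard (see \cite[Section~5]{tsankov}). Our last step, through the theory of the orbital structure, is the argument of \cite[Proposition~4.2]{coarse}, which we repeat in full. The contribution of this paper is the use of rank, through Theorem~\ref{finiteness}, which we have not seen elsewhere. It removes the analysis of the lattice of open subgroups, the essential subgroups, and the reconstruction of the group from partial maps. We do not recover the other cases treated in \cite{np}, and Theorem~\ref{finiteness} fails for general oligomorphic groups: by \cite{evans_hewitt}, some have infinitely many open subgroups of index $2$.

In Section~2 we prove Theorems~\ref{finiteness} and~\ref{main_theorem}. In Section~3 we record what the same argument says about automorphisms of the group.

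\section{The proof of the main theorem}

We begin by fixing notation and the form of weak elimination of imaginaries that we use.

\begin{notation}
Let $G$ be a closed subgroup of $\Sym(\omega)$.
\begin{enumerate}[(1)]
\item A \emph{$G$-set} is a set $X$ with an action of $G$ in which every point stabilizer $G_x$ is open. Its \emph{rank} is the number of orbits on $X^2$. For tuples from $X$, we write $\bar{x} \sim \bar{y}$ if $g\bar{x} = \bar{y}$ for some $g \in G$.
\item For $A \subseteq \omega$, the pointwise and setwise stabilizers of $A$ are $G_{(A)}$ and $G_{\{A\}}$. For finite $A$, $\acl(A)$ is the union of the finite orbits of $G_{(A)}$ on $\omega$. If $G$ is oligomorphic, then $\acl$ is a closure operator on finite sets.
\item $D$ is the countable $G$-set of all finite sets of finite tuples from $\omega$. We fix an enumeration of $D$, independent of $G$.
\end{enumerate}
\end{notation}

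Let $M$ be $\omega$-categorical and $G = \Aut(M)$. An \emph{imaginary} is a class of a $\emptyset$-definable equivalence relation on some $M^n$. The stabilizers of imaginaries are exactly the open subgroups of $G$ \cite[Section~5]{tsankov}.

\begin{definition}[cf.\ {\cite[p.~161]{hodges}}]\label{wei}
$M$, or $G$, has \emph{weak elimination of imaginaries} (WEI) if every imaginary has the same stabilizer as some $d \in D$. Equivalently, every transitive $G$-set is isomorphic to an orbit in $D$.
\end{definition}

\begin{remark}\label{sandwich}
This agrees with the condition used in \cite{paolini}, namely that for each open $U \leq G$ there is a finite $K = \acl(K)$ with
$$G_{(K)} \leq U \leq G_{\{K\}}.$$
Indeed, if $U = G_d$, let $K$ be the algebraic closure of the set of entries of the tuples in $d$. Conversely, given $K$, let $d$ be the $U$-orbit of a tuple enumerating $K$. (The set $K$ is unique, being the union of the finite orbits of $U$.)
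\end{remark}

Besides the Ryll-Nardzewski Theorem, we need only Neumann's separation lemma.

\begin{fact}[\cite{neumann}; {\cite[Corollary~4.2.2]{hodges}}]\label{neumann}
If a group acts on a set with no finite orbits, and $A$ is a finite subset, then $gA \cap A = \emptyset$ for some element $g$ of the group.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{finiteness}]
Let $G = \Aut(M)$, let $G/U$ be a transitive $G$-set of rank at most $r$, and take $K$ as in \ref{sandwich}. Since $U$ preserves $K$, the function
$$(gU, hU) \mapsto |gK \cap hK|$$
is well defined. It is $G$-invariant, so it takes at most $r$ values. Adding one point of $K$ at a time, form a chain
$$\acl(\emptyset) \subsetneq \acl(a_1) \subsetneq \cdots \subsetneq \acl(a_1, \ldots, a_m) = K.$$
If $L$ is a member of this chain, then $G_{(L)}$ has no finite orbits on $\omega \setminus L$. So \ref{neumann}, applied to $K \setminus L$, gives $g \in G_{(L)}$ with $gK \cap K = L$. Our function therefore takes at least $m+1$ values, and $m < r$.

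Thus $K$ is the algebraic closure of fewer than $r$ points. As $G$ is oligomorphic, this leaves finitely many possibilities for $K$ up to the action of $G$. Each $K$ leaves finitely many possibilities for $U$, because $G_{(K)}$ has finite index in $G_{\{K\}}$. Hence there are finitely many possibilities for $U$ up to conjugacy.
\end{proof}

We can now define the invariants.

\begin{definition}\label{def_X}
Let $G$ be a closed subgroup of $\Sym(\omega)$ and $0 < r < \omega$.
\begin{enumerate}[(1)]
\item For each isomorphism type of $G$-orbits in $D$ of rank at most $r$, take the orbit of the first $d \in D$ whose orbit has that type. Let $X_r(G)$ be the union of these orbits.
\item Let $\E_r(G)$ be the orbital structure on $X_r(G)$: for each $n>0$ it has a $2n$-ary relation, interpreted as $\sim$ on $n$-tuples.
\end{enumerate}
\end{definition}

If $G$ has WEI, then $X_r(G)$ consists of exactly one copy of each transitive $G$-set of rank at most $r$. The particular choice of copies matters only in \ref{prop_Borel}.

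\begin{proposition}\label{complete}
Let $G$ and $H$ be oligomorphic groups with WEI.
\begin{enumerate}[(1)]
\item If $G \topiso H$, then $\E_r(G) \cong \E_r(H)$ for every $r$.
\item Let $r$ be at least the rank of $\omega$, both as a $G$-set and as an $H$-set. If $\Th(\E_r(G)) = \Th(\E_r(H))$, then $G \topiso H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X = X_r(G)$ and $Y = X_r(H)$.

(1) A topological isomorphism $G \to H$ makes $Y$ into a $G$-set, which again consists of one copy of each transitive $G$-set of rank at most $r$. So $X$ and $Y$ are isomorphic $G$-sets, and an isomorphism between them preserves $\sim$.

(2) Every orbit of $G$ on $\omega$ has rank at most $r$, and so has a copy in $X$. Hence $X$ is infinite and the continuous homomorphism $G \to \Sym(X)$ is injective. Moreover, if the images of $g_n \in G$ converge in $\Sym(X)$, then $g_n$ and $g_n^{-1}$ converge pointwise on $\omega$, so $g_n$ converges in $G$. Thus $G$ is topologically isomorphic to its image $G^X$, and $G^X$ is closed in $\Sym(X)$. Being closed,
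\begin{equation}\tag{$\star$}\label{star}
G^X = \{\sigma \in \Sym(X) : \sigma\bar{x} \sim \bar{x} \text{ for all finite tuples } \bar{x} \text{ from } X\}.
\end{equation}
The same holds for $H$ and $Y$.

By Theorem~\ref{finiteness}, $X$ is a finite union of orbits. Each is an equivariant image of an orbit on some $\omega^m$, so $G$ has finitely many orbits on every $X^n$. Since $G$ acts by automorphisms of $\E_r(G)$, this structure is $\omega$-categorical by the Ryll-Nardzewski Theorem. So there is an isomorphism $\E_r(G) \to \E_r(H)$, and by \eqref{star} it conjugates $G^X$ onto $H^Y$. Hence $G \topiso G^X \topiso H^Y \topiso H$.
\end{proof}

It remains to check measurability. The standard Borel structure on the closed subgroups of $\Sym(\omega)$ is generated by the conditions ``some element of $G$ extends $p$'', for $p$ a finite partial map on $\omega$ (see \cite{knt}).

\begin{proposition}\label{prop_Borel}
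\begin{enumerate}[(1)]
\item For each $r$, the map $G \mapsto \Th(\E_r(G))$ is Borel.
\item The oligomorphic groups with WEI form a Borel set.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed tuples $\bar{d}, \bar{e}$ from $D$, the condition $\bar{d} \sim \bar{e}$ on $G$ is Borel, since $g\bar{d}$ depends only on the restriction of $g$ to a fixed finite set. So is any condition built from these by connectives and by quantifiers over fixed countable sets.

(1) The following conditions are of this kind:
\begin{enumerate}[(a)]
\item $G_d \leq G_e$, which says that $(d,e) \sim (d,e')$ implies $e' = e$;
\item $Gd \cong Ge$ as $G$-sets, which says that $G_d = G_{e'}$ for some $e' \sim e$;
\item $Gd$ has rank at most $r$, which says that there are $r$ pairs such that every $(d',d'')$ with $d' \sim d \sim d''$ is $\sim$-equivalent to one of them;
\item $d \in X_r(G)$, which says that (c) holds and that the first $e$ satisfying (b) has $e \sim d$.
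\end{enumerate}
By induction on the formula $\varphi$, so is the condition ``$\bar{d}$ lies in $X_r(G)$ and satisfies $\varphi$ in $\E_r(G)$''.

(2) Identify a tuple $\bar{a}$ from $\omega$ with $\{\bar{a}\} \in D$. The group $G$ is oligomorphic if and only if for every $n$ some finite subset of $\omega^n$ meets every $\sim$-class in $\omega^n$. In that case the $\emptyset$-definable binary relations on $\omega^n$ are the sets $E_B$ of pairs $\sim$-equivalent to a member of $B$, for finite $B \subseteq \omega^n \times \omega^n$. So WEI says: whenever $E_B$ is an equivalence relation and $\bar{a} \in \omega^n$, there is $d \in D$ such that for all $(\bar{a}', d') \sim (\bar{a}, d)$ we have $\bar{a}' \mathrel{E_B} \bar{a} \Leftrightarrow d' = d$. All these quantifiers range over countable sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
By \ref{prop_Borel}, the class is Borel and
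$$G \mapsto (\Th(\E_r(G)) : 0 < r < \omega)$$
is a Borel map into the Polish space of sequences of sets of sentences in a fixed countable language. By \ref{complete}, two groups in the class have the same image if and only if they are topologically isomorphic.
\end{proof}

\section{Outer automorphisms}

In \cite[Theorem~1.2]{paolini} and \cite{np} the group $\Aut_{\mathrm{top}}(G)$ of topological automorphisms of $G$ is described as the automorphism group of an auxiliary structure. Our argument gives a description of the same kind, up to a finite kernel. It is not needed for Theorem~\ref{main_theorem}.

\begin{corollary}
Let $G$ be oligomorphic with WEI, and let $r$ be at least the rank of $\omega$ as a $G$-set. Then conjugation induces a surjective homomorphism $\Aut(\E_r(G)) \to \Aut_{\mathrm{top}}(G)$ with finite kernel.
\end{corollary}

\begin{proof}
Let $X = X_r(G)$ and identify $G$ with $G^X$. By \eqref{star}, automorphisms of $\E_r(G)$ normalize $G$, which gives the homomorphism. It is onto by the proof of \ref{complete}(1), with $H = G$. An element $f$ of the kernel commutes with $G$, so it is determined by its value at one point $x$ from each of the finitely many orbits. This value is fixed by $G_x$, and $G_x$ has finitely many fixed points in $X$ because $G$ has finitely many orbits on $X^2$.
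\end{proof}

\end{document}
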